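\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qx}{\mathbb{Q}^{\times}}
\newcommand{\Qp}{\mathbb{Q}_{>0}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Asymptotic Size of Optimal Conflict-Avoiding Codes for All Lengths and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conflict-avoiding code of length $L$ and weight $w$ allows any $w$ of its users to share a collision channel without feedback. For $w\ge4$, the largest size $M(L,w)$ of such a code has been known, even to first order, only on sparse sets of lengths. We prove that, for every $w$, $M(L,w)=(\rho_w(L)+o(1))L$ as $L$ tends to infinity through all integers. The coefficient $\rho_w(L)$ depends only on the exponents of finitely many primes in $L$, and an explicit finite linear program gives it to any prescribed accuracy. We characterize, by a tiling condition, the lengths at which the general upper bound of Shum, Wong and Chen is asymptotically attained. At prime lengths it is attained for every $w\le195$, but not for $w=212$. For $w=4$ we obtain $\rho_w(L)$ in closed form whenever $6\nmid L$.
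\end{abstract}

\section{Introduction}

In the collision channel without feedback~\cite{MM}, a packet is received only if no other user transmits in the same time slot. Each user transmits according to a binary sequence of period $L$, and the offsets between the users are arbitrary. Suppose that every sequence has $w$ ones, and that any two sequences overlap in at most one slot per period, whatever the offsets. Then each of any $w$ active users delivers a packet in every period. Such a set of sequences is a {\em conflict-avoiding code} (CAC)~\cite{LT}. The central problem is to find the largest number $M(L,w)$ of sequences, which is the number of potential users.

Shum, Wong and Chen~\cite{SWC} proved an upper bound for all lengths and weights. For fixed $w$ it reads
\begin{equation}
M(L,w)\le \frac{L}{2w-2}+O(1). \label{eq:SWC}
\end{equation}
Shum and Wong~\cite{SW} showed that the slope in~\eqref{eq:SWC} is approached along a suitable sequence of lengths. For $w=3$, the results of~\cite{LT,Lev,JMJTT,MFU,FLM} give the first-order behavior at every length: $M(L,3)/L$ is close to $7/32$ if $4\mid L$, and to $1/4$ otherwise. For $w\ge4$, optimal codes are known when the prime factors of $L$ satisfy various power residue conditions~\cite{MMSJ,SWC,SW,LWXZ,WXLSZ}. Codes made of arithmetic progressions have also been studied for $w=4$~\cite{LFL,LMJ}. To our knowledge, the lengths at which $M(L,w)$ has been found asymptotically form a set of density zero for each $w\ge4$. It was not known whether $M(p,w)/p$ converges as $p$ runs through the primes.

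In this paper we determine $M(L,w)$ to first order for every fixed weight and all lengths. The main result, Theorem~\ref{thm:main}, is
\[
M(L,w)=(\rho_w(L)+o(1))\,L \qquad (L\to\infty),
\]
where $\rho_w(L)$ is the limit of an explicit sequence of linear programs, with an explicit rate of convergence. These programs involve $L$ only through the exponents of finitely many primes. Thus power residue conditions have no effect on the main term. We then decide when~\eqref{eq:SWC} is asymptotically attained. For every $w\ge3$ it is attained on a positive proportion of all lengths, and missed on a positive proportion. At prime lengths it is attained if and only if the positive rationals can be tiled by dilates of $\{1,\ldots,w-1\}$.

Hypergraph matching theorems give the asymptotic size of optical orthogonal codes~\cite{Chee}, but they do not apply directly to CACs. The most economical codewords of a CAC are arithmetic progressions, and a nonzero residue typically lies in the difference sets of only boundedly many of them. We therefore cut each difference set into {\em pieces} consisting of commensurable differences. Packing the pieces is a local problem, which can be moved from one length to another. Joining pieces into codewords is a matching problem in a hypergraph of large degree. The tools are standard: a matching theorem of Kahn~\cite{Kahn}, an energy increment, random priorities as in min-wise hashing~\cite{Broder}, and approximate tilings in the spirit of Ornstein and Weiss~\cite{OW}.

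The paper is organized as follows. Section~\ref{sec:def} defines pieces and the linear programs, and Section~\ref{sec:known} collects the known results that we use. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:tight} deals with the tightness of~\eqref{eq:SWC}, and Section~\ref{sec:four} with weight four.

\section{Definitions and Notations}\label{sec:def}

The weight $w\ge3$ is fixed throughout. For $\set I\subseteq\Z_L$, let
\[
d^*(\set I):=\{x-y:\ x,y\in\set I,\ x\ne y\}.
\]
A CAC of length $L$ is a collection of $w$-subsets of $\Z_L$, called {\em codewords}, whose sets $d^*(\set I)$ are pairwise disjoint. A codeword is {\em equi-difference}, with generator $g$, if it is a translate of $\{0,g,\ldots,(w-1)g\}$. For an abelian group $X$ we write $X[m]:=\{x\in X: mx=0\}$.

Let $e_1,\ldots,e_w$ be the standard basis of $\Z^w$. Let $E:=\{e_i-e_j: i\ne j\}$, and let $\Z^w_0$ be the group generated by $E$. Consider the quotients $G=\Z_0^w/\Lambda$, where $\Lambda$ is generated by some of the vectors $\delta-\delta'$ with $\delta,\delta'\in E$. There are finitely many of them. Let $D$ be the image of $E$ in $G$. We call $G$ a {\em shape} if no element of $D$ has finite order.

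For each shape, fix a decomposition $G=\Z^r\oplus T$ with $T$ finite. We call $r$ the {\em rank}. Partition $D$ according to the line spanned by the $\Z^r$-component, and call the parts {\em rays}. For each ray $P$, fix a primitive vector $\gamma_P\in\Z^r$ on its line. The elements of $P$ have the form $(a\gamma_P,t)$, and the nonzero integers $a$ which occur are called {\em multipliers}. Since $D$ generates $G$, there is only one ray if and only if $r=1$.

{\em Example 1:} The shape of an arithmetic progression has $G=\Z$ and the single ray $\{\pm1,\ldots,\pm(w-1)\}$. For $w=4$, the parallelogram $\{0,x,y,x+y\}$ has $G=\Z^2$. Its four rays are $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ and $\pm(1,-1)$.

Let $n=n(w)$ be the least positive integer divisible by all multipliers and by the order of the torsion subgroup of every quotient $G$, whether or not it is a shape. By Example~1, each of $1,\ldots,w-1$ divides $n$. Let $s$ be the number of distinct prime factors of $n$. The {\em $n$-part} of $L$ is the largest divisor of $L$ all of whose prime factors divide $n$.

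A codeword $\set I=\{x_1,\ldots,x_w\}$ determines a quotient $G$: take all the vectors $\delta-\delta'$ which are sent to zero by $e_i\mapsto x_i$. The induced homomorphism $G\to\Z_L$ maps $D$ bijectively onto $d^*(\set I)$. We call $\set I$ {\em degenerate} if $G$ is not a shape. In that case $d^*(\set I)$ meets $\Z_L[n]$, so a CAC has fewer than $n$ degenerate codewords.

\begin{lemma}\label{lem:AP}
If $\set I$ is not degenerate, then $|d^*(\set I)|$ is even and at least $2w-2$. Equality holds if and only if $\set I$ is equi-difference.
\end{lemma}

\begin{IEEEproof}
The set $D$ is symmetric and has no element of order two, so $|D|$ is even. The $w$ elements $e_i-e_1$ have distinct projections to $\Z^r$. List these in lexicographic order as $p_1<\cdots<p_w$, and renumber $\set I$ accordingly. The $2w-2$ vectors $\pm(p_i-p_1)$, $i\ge2$, are distinct, so $|D|\ge2w-2$.

If equality holds, then $D$ projects bijectively onto these vectors. The increasing sequence $p_i-p_2$, $3\le i\le w$, is positive and stays below $p_w-p_1$. Hence $p_i-p_2=p_{i-1}-p_1$. The same relations then hold in $G$, and so $x_i-x_{i-1}=x_2-x_1$ for all $i\ge2$. Conversely, an equi-difference codeword has at most $2w-2$ nonzero differences.
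\end{IEEEproof}

Let $X$ be an abelian group. A {\em kind} is a triple $\sigma=(G,\theta,P)$, where $G$ is a shape, $\theta:T\to X$ is a homomorphism and $P$ is a ray. The {\em piece} of kind $\sigma$ with {\em root} $x\in X$ is the set
\[
\{ax+\theta(t):\ (a\gamma_P,t)\in P\},
\]
labeled by the pair $(\sigma,x)$. A {\em packing} is a collection of labeled pieces which are pairwise disjoint as sets. In all groups that we use, $X[n]$ is cyclic. The number of kinds is then bounded in terms of $w$.

A homomorphism $\varphi:G\to X$ is a pair $(\mathbf x,\theta)$ with $\mathbf x\in X^r$. Its pieces are those of kind $(G,\theta,P)$ and root $\ip{\gamma_P}{\mathbf x}$, one for each ray $P$. Their union is $\varphi(D)$. If this union avoids $0$, it equals $d^*(\set I)$ for the $w$-set $\set I=\{\varphi(e_i-e_1):1\le i\le w\}$. Conversely, the differences of a non-degenerate codeword form the disjoint union of its pieces.

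We now relax the requirement that the pieces fit together, and ask only that they do so on average modulo a number $A$. Consider weights $\mu(G,\theta,\mathbf u)\ge0$, for $\mathbf u\in\Z_A^r$, with total sum $|\mu|$. We say that $\mu$ is {\em supported} by numbers $m(\sigma,\xi)$ if
\begin{equation}
\sum_{\mathbf u:\ \ip{\gamma_P}{\mathbf u}=\xi}\mu(G,\theta,\mathbf u)\le m(\sigma,\xi) \label{eq:support}
\end{equation}
for every kind $\sigma=(G,\theta,P)$ and every $\xi\in\Z_A$.

Let $A$ be the $n$-part of $L$. A {\em relaxed code} of length $L$ consists of a packing $\Pi$ in $\Z_L$ and weights $\mu$ satisfying~\eqref{eq:support}, where $m(\sigma,\xi)$ counts the pieces of kind $\sigma$ in $\Pi$ whose root is congruent to $\xi$ modulo $A$. Let $M^*(L,w)$ be the largest possible value of $|\mu|$. The non-degenerate codewords of a CAC give a relaxed code, so
\begin{equation}
M(L,w)\le M^*(L,w)+n. \label{eq:relax}
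\end{equation}

Finally, let $B_R$ be the set of positive and negative divisors of $n^R$. Counting divisors gives
\begin{equation}
|B_{R-j}|\ge(1-j/R)^s\,|B_R|\qquad(0\le j\le R). \label{eq:box}
\end{equation}
A {\em box packing} is a packing in $\Z_A\times\Z$ whose roots and pieces all lie in $\Z_A\times B_R$. Define
\begin{equation}
\lambda_R(A):=\max\frac{|\mu|}{A\,|B_R|}. \label{eq:LP}
\end{equation}
The maximum is over all probability distributions on box packings and all $\mu$ satisfying~\eqref{eq:support}, where now $m(\sigma,\xi)$ is the expected number of pieces of kind $\sigma$ with root in $\{\xi\}\times B_R$. This is a finite linear program in the probabilities and the weights, and $\lambda_R(A)\le1$.

\section{Existing Results in the Literature}\label{sec:known}

A {\em fractional matching} in a hypergraph assigns non-negative weights to the edges, so that the edges through each vertex have total weight at most one. We use the following form of Kahn's version of the Frankl--R\"odl--Pippenger theorem.

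\begin{theorem}[\cite{Kahn}]\label{thm:Kahn}
For every $m\ge2$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that an $m$-uniform hypergraph on $V$ vertices has a fractional matching of total weight $W$, in which the edges through any two distinct vertices have total weight at most $\delta$. Then it has a matching with at least $W-\varepsilon V$ edges.
\end{theorem}

The other results in this section are needed only for the applications. The first is due to Szegedy, and we recall its short proof.

\begin{theorem}[\cite{Szegedy}]\label{thm:Sz}
Let $F\subset\Z^d$ have prime cardinality $p$, contain $0$ and generate $\Z^d$. If $\Z^d$ can be partitioned into translates of $F$, then some homomorphism $\Z^d\to\Z_p$ is bijective on $F$.
\end{theorem}

\begin{IEEEproof}
Let $1_F*1_\Gamma=1$. Convolving $p-1$ more times with $1_F$ and reducing modulo $p$, we find that the number of $f\in F$ with $x-pf\in\Gamma$ is $0$ or $p$, for every $x$. Hence $\Gamma$ is invariant under $p\Z^d$. As a proper non-empty subset of $\Z_p^d$, it has a nonzero Fourier coefficient at some non-trivial character $\chi$. Then $\sum_{f\in F}\chi(f)=0$, which forces the $p$-th roots of unity $\chi(f)$ to be distinct.
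\end{IEEEproof}

A {\em logarithm} of length $k$ is a homomorphism from the multiplicative group $\Qp$ to $\Z_k$ which is bijective on $\{1,\ldots,k\}$. Discrete logarithms provide one when $k+1$ or $2k+1$ is prime. Published computer searches, which we have not repeated, show that a logarithm exists for every $k\le194$ and that none exists for $k=211$~\cite{FP,BM,CCP}. These searches are used only in Corollary~\ref{cor:num}.

\section{Asymptotic Size of Optimal CAC}\label{sec:main}

The key step turns a relaxed code into a true code, possibly of another length.

\begin{theorem}\label{thm:transfer}
For every $\varepsilon>0$ there are a power $Q$ of $n$ and an integer $L_0$ such that
\[
\frac{M(L',w)}{L'}\ge\frac{M^*(L,w)}{L}-\varepsilon
\]
whenever $L,L'\ge L_0$ and $\gcd(L,Q)=\gcd(L',Q)$.
\end{theorem}

\begin{IEEEproof}
The letter $c$ denotes constants depending only on $w$, while the constants in $O(\cdot)$ may also depend on $\varepsilon$. It suffices to prove the inequality with $c\varepsilon$ in place of $\varepsilon$, for $\varepsilon<1$. Choose $R\ge3$ with $(1-2/R)^s\ge1/(1+\varepsilon)$. Put $N:=n^R$, let $\tau$ be the number of positive divisors of $N$, and set
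\[
k:=\lceil(\tau/\varepsilon)^2\rceil,\qquad Q:=N^{k+2}.
\]
Let $(\Pi,\mu)$ be a relaxed code of length $L$ with $|\mu|=M^*(L,w)$.

{\it Step 1: common coordinates.}
Let $q_*:=\gcd(L,N^{k+1})=\gcd(L',N^{k+1})$. Elements of $\Z_L$ and $\Z_{L'}$ can be compared modulo any divisor of $q_*$. The groups $\Z_L[N]$ and $\Z_{L'}[N]$ have the same order $\kappa$, which divides $q_*$, and are generated by $L/\kappa$ and $L'/\kappa$. These two integers have the same greatest common divisor with $q_*$, because $\gcd(L,Q)=\gcd(L',Q)$. They therefore differ by a unit factor modulo $q_*$. Hence there is an isomorphism $\Z_L[N]\to\Z_{L'}[N]$ which preserves residues modulo $q_*$. We use it to identify both groups with a single group $K$. This also identifies the kinds for the two lengths.

{\it Step 2: choice of a modulus.}
Let $\sigma$ be a kind, $b$ a divisor of $N^{k+1}$, and $x'\in\Z_{L'}$. Among the $x\in\Z_L$ with $x\equiv x'$ modulo $\gcd(b,L)$, let $f^b_\sigma(x')$ be the proportion which are roots of pieces of kind $\sigma$ in $\Pi$. These functions are conditional expectations of one indicator function. Thus, with norms taken for the uniform probability measure, $\sum_\sigma\|f_\sigma^{N^i}\|_2^2$ is non-decreasing in $i$ and at most $c$. Choose $0\le i<k$ at which the next increment is at most $c/k$, and put
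\[
q:=\gcd(N^i,L),\qquad h_\sigma:=f_\sigma^{N^i}.
\]
By orthogonality, $\sum_\sigma\|f_\sigma^{aN^i}-h_\sigma\|_2^2\le c/k$ for each positive divisor $a$ of $N$. Applying the Cauchy--Schwarz inequality and summing over the $\tau$ values of $a$, we get
\begin{equation}
\sum_\sigma\sum_{x'\in\Z_{L'}}\max_{a\mid N}\big|f_\sigma^{aN^i}(x')-h_\sigma(x')\big|\le c\varepsilon L'. \label{eq:energy}
\end{equation}
For the piece $v$ in $\Z_{L'}$ with label $(\sigma,x')$, write $h(v):=h_\sigma(x')$.

{\it Step 3: a random partition of $\Z_{L'}$.}
Give each pair $\{\pm z\}\subseteq\Z_{L'}$ an independent priority, uniform in $[0,1]$. For $x\in\Z_{L'}$, let $\Omega(x)$ be the set of pairs $\{\pm ex\}$ with $e$ a positive divisor of $N$. The {\em center} of $x$ is the member of $\Omega(x)$ with least priority. Call $x$ {\em short} if its additive order is at most $2nN^3$. There are $O(1)$ short elements. A piece is {\em intact} if its root is not short, and its root and all its points have the same center.

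Consider a piece whose root $x$ is not short. The pairs $\{\pm ex\}$ with $n^2\mid e$ and $e\mid N$ are distinct, and by~\eqref{eq:box} their number $\tau_0$ is at least $\tau/(1+\varepsilon)$. They all belong to $\Omega(x)$. They also belong to $\Omega(ax+t)$ for every point $ax+t$ of the piece, because $a\mid n$ and $nt=0$ give $ex=(e/a)(ax+t)$. Each of these at most $w^2$ sets has at most $\varepsilon\tau_0$ other members. The piece is intact if the least priority in their union falls on one of the $\tau_0$ common pairs. So it is intact with probability at least $1-w^2\varepsilon$.

{\it Step 4: copying the packing.}
Fix a representative $z$ of each pair. The positive divisors $e$ of $N$ with $z\in e\Z_{L'}$ are closed under least common multiples, so they all divide the largest one, $e_z$. Fix $y'_z$ with $e_zy'_z=z$. If $x'$ has center $\{\pm z\}$, then $ex'=\pm z$ for some $e\mid e_z$, and hence
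\begin{equation}
x'=ay'_z+t,\qquad a=\pm e_z/e,\quad t\in K. \label{eq:window}
\end{equation}
If $x'$ is not short, then $y'_z$ has order greater than $2nN^2$. For any $y$ of such order, in either cyclic group, the elements
\begin{equation}
by+t\qquad(|b|\le nN,\ t\in K) \label{eq:distinct}
\end{equation}
are distinct. In particular, $a$ and $t$ in~\eqref{eq:window} are unique.

Independently for each pair, and independently of the priorities, choose $y_z\in\Z_L$ uniformly subject to $y_z\equiv y'_z\pmod q$. Consider an intact piece of kind $\sigma$ with center $\{\pm z\}$ and root~\eqref{eq:window}. We {\em select} it if $y_z$ has order greater than $2nN^2$ and $\Pi$ contains the piece of kind $\sigma$ with root $ay_z+t$.

The selected pieces form a packing. Indeed, pieces with different centers are disjoint. For a fixed center, the bijection $by'_z+t\mapsto by_z+t$ between the elements~\eqref{eq:distinct} sends distinct selected pieces to distinct pieces of $\Pi$. No selected piece contains $0$, since its points have $b\ne0$.

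Let $g(v)$ be the probability that $v$ is selected. Given the priorities, $ay_z+t$ is uniform on a residue class modulo $\gcd(|a|q,L)=\gcd(|a|N^i,L)$. By Step~1 this is the class of $x'$. Also, $y_z$ has order at most $2nN^2$ with probability $O(1/L)$. So, if the root $x'$ of $v$ is not short,
\[
g(v)\ge\min_{a\mid N}f_\sigma^{aN^i}(x')-w^2\varepsilon-O(1/L).
\]
Put $\tilde h(v):=\max\{h(v),\varepsilon\}$. For large $L_0$, \eqref{eq:energy} now gives
\begin{equation}
\sum_v\max\{\tilde h(v)-g(v),0\}\le c\varepsilon L'. \label{eq:deficit}
\end{equation}

{\it Step 5: adjusting the probabilities.}
With an independent coin for each piece, we form a random set $Y$ of pieces such that $\Pr(v\in Y)=\tilde h(v)$. If $g(v)\ge\tilde h(v)$, then $v$ can enter $Y$ only when it is selected. Otherwise $v$ enters $Y$ whenever it is selected, and with a suitable probability when it is not. By~\eqref{eq:deficit}, the expected number of unselected pieces in $Y$ is at most $c\varepsilon L'$.

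Call two pieces {\em linked} if their roots $x_1,x_2$ satisfy $b_1x_1=b_2x_2$ for some integers with $0<|b_1|,|b_2|\le n^2N$. Each piece is linked to $O(1)$ pieces. The event $v\in Y$ depends only on the coin of $v$ and on the random choices attached to the pairs in $\Omega(x)$, where $x$ is the root or a point of $v$. Multiplying such a pair by $n$ gives $\pm b$ times the root, with $0<b\le n^2N$. Hence unlinked pieces depend on disjoint sets of independent random variables.

{\it Step 6: joining pieces into codewords.}
Fix a shape $G$ of rank $r$ and a homomorphism $\theta$. For $\mathbf x\in\Z_{L'}^r$ put
\[
\nu(\mathbf x):=\frac{L'}{L}\Big(\frac q{L'}\Big)^r\sum_{\mathbf u\equiv\mathbf x\ (\mathrm{mod}\ q)}\mu(G,\theta,\mathbf u).
\]
This makes sense because $q$ divides the $n$-part of $L$. We have $\nu(\mathbf x)=O(L'^{\,1-r})$, and the sum of $\nu$ over all $G$, $\theta$ and $\mathbf x$ is $|\mu|L'/L$. Since $\gamma_P$ is primitive, the form $\ip{\gamma_P}{\mathbf x}$ takes each admissible value $(L'/q)^{r-1}$ times on a residue class of $\mathbf x$ modulo $q$. Thus~\eqref{eq:support} yields
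\begin{equation}
\sum_{\mathbf x\ni v}\nu(\mathbf x)\le h(v), \label{eq:marginal}
\end{equation}
where $\mathbf x\ni v$ means that $v$ is a piece of $(\mathbf x,\theta)$.

If $r=1$, each $\mathbf x$ has one piece. We take all those $\mathbf x$ whose piece is in $Y$. By~\eqref{eq:marginal}, their expected number is at least $\sum_{\mathbf x}\nu(\mathbf x)$.

Suppose that $r\ge2$. For distinct rays, $\gamma_P$ and $\gamma_{P'}$ are linearly independent. This has two consequences.
\begin{itemize}
\item Two distinct pieces belong together to $O(L'^{\,r-2})$ vectors $\mathbf x$.
\item Only $O(L'^{\,r-1})$ vectors $\mathbf x$ have two linked pieces.
\end{itemize}
Discard the vectors of the second type, whose total $\nu$-weight is $O(1)$. Regard each remaining $\mathbf x$ as the edge formed by its pieces, with weight
\[
\omega(\mathbf x):=\nu(\mathbf x)\prod_{v:\ \mathbf x\ni v}\frac{1[v\in Y]}{\tilde h(v)}.
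\]
Then $\mathbb E\,\omega(\mathbf x)=\nu(\mathbf x)$, and the edges through two distinct pieces have total weight $O(1/L')$.

The total weight at $v$ is $1[v\in Y]Z_v$, where $Z_v$ is obtained by omitting the factor $1[v\in Y]$ from each term. By~\eqref{eq:marginal}, $\mathbb EZ_v\le1$. The sum $Z_v$ has at most $L'^{\,r-1}$ terms, each of size $O(L'^{\,1-r})$, and each independent of all but $O(L'^{\,r-2})$ of the others. Therefore $\mathrm{Var}\,Z_v=O(1/L')$.

Lower the edge weights at one vertex after another, until the total weight at every vertex is at most one. The loss is at most $\sum_v\max\{Z_v-1,0\}$, which has expectation $O(\sqrt{L'})$. For large $L_0$, Theorem~\ref{thm:Kahn} applies to the resulting fractional matching. It gives a matching, all of whose pieces are in $Y$, of expected size at least $\sum_{\mathbf x}\nu(\mathbf x)-c\varepsilon L'$.

Do this for every $G$ and $\theta$, and delete each chosen $\mathbf x$ that has an unselected piece. An unselected piece of $Y$ causes at most one deletion. The remaining vectors have pairwise disjoint pieces which avoid $0$, so they define a CAC of length $L'$. Its expected size is at least $|\mu|L'/L-c\varepsilon L'$.
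\end{IEEEproof}

Next we evaluate the relaxed problem at lengths $A\ell$ with $\ell$ prime.

\begin{lemma}\label{lem:limit}
Let all prime factors of $A$ divide $n$. As $\ell$ tends to infinity through the primes, $M^*(A\ell,w)/(A\ell)$ tends to a limit $\rho$. For every $R\ge2$,
\begin{equation}
\lambda_R(A)\le\rho\le(1-1/R)^{-s}\lambda_R(A). \label{eq:sandwich}
\end{equation}
\end{lemma}

\begin{IEEEproof}
It is enough to prove the first inequality for the lower limit and the second for the upper limit, and then let $R\to\infty$. Write $\Z_{A\ell}=\Z_A\times\Z_\ell$. For $\ell>2n^R$ and $y\in\Z_\ell^*$, the homomorphism $(u,d)\mapsto(u,dy)$ is injective on $\Z_A\times B_R$.

Take an optimal relaxed code of length $A\ell$. Remove the $O(A)$ pieces whose root has second coordinate $0$, and reduce $|\mu|$ by $O(A)$ so that~\eqref{eq:support} still holds. Choose $y\in\Z_\ell^*$ uniformly. Take the piece of kind $\sigma$ with root $(\xi,d)$, $d\in B_{R-1}$, whenever the relaxed code has the piece of kind $\sigma$ with root $(\xi,dy)$. This is a random box packing, with expected counts $m(\sigma,\xi)|B_{R-1}|/(\ell-1)$. Together with~\eqref{eq:box}, this proves the second inequality.

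For the first, we claim that $\Z_\ell^*$ contains $J=(1-o(1))\ell/|B_R|$ pairwise disjoint dilates $yB_R$. The primes dividing $n$ define a homomorphism $\Z^s\to\Z_\ell^*/\{\pm1\}$, with image $H$ and kernel $\Lambda$. A nonzero vector of $\Lambda$ gives two distinct integers $d_1,d_2>0$, composed of these primes, with $\ell\mid d_1\pm d_2$. Hence the minimum length of $\Lambda$ tends to infinity with $\ell$.

The open Voronoi cell $V$ of $\Lambda$ is convex, has volume $|H|$, and contains a ball about $0$ whose radius tends to infinity. The exponent vectors of the positive divisors of $n^R$ are the integer points of a half-open box with integer sides. Tile $\mathbb R^s$ by integer translates of this box. For fixed $\eta>0$ and large $\ell$, convexity shows that every tile meeting $(1-\eta)V$ lies in $V$. The integer points of these tiles map injectively to $H$, and cover at least a fraction $(1-\eta)^s$ of it. Repeating this in each coset of $H$ proves the claim.

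Now take an optimal solution of~\eqref{eq:LP}. If a box packing has probability $\pi$, copy it to $\lfloor\pi J\rfloor$ of the sets $\Z_A\times yB_R$, using each set at most once. The resulting packing supports $(1-o(1))J\mu$, which has total weight $(1-o(1))\lambda_R(A)A\ell$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $w\ge3$. For a positive integer $L$ with $n$-part $A$, the limit
\[
\rho_w(L):=\lim_{R\to\infty}\lambda_R(A)
\]
exists and satisfies~\eqref{eq:sandwich}. As $L$ tends to infinity through all positive integers,
\begin{equation}
M(L,w)=(\rho_w(L)+o(1))\,L. \label{eq:main}
\end{equation}
Moreover, for every $\varepsilon>0$ there is a power $Q$ of $n$ such that $|\rho_w(L)-\rho_w(L')|\le\varepsilon$ whenever $\gcd(L,Q)=\gcd(L',Q)$.
\end{theorem}

\begin{IEEEproof}
The first statement follows from Lemma~\ref{lem:limit}. Given $\varepsilon$, take $Q$ and $L_0$ from Theorem~\ref{thm:transfer}, and let $L\ge L_0$. For large primes $\ell$ we have $\gcd(A\ell,Q)=\gcd(L,Q)$. Applying Theorem~\ref{thm:transfer} in both directions, with~\eqref{eq:relax}, gives
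\[
\frac{M^*(A\ell,w)}{A\ell}-\varepsilon\le\frac{M(L,w)}L\le\frac{M^*(A\ell,w)+n}{A\ell}+\varepsilon+\frac nL.
\]
Letting $\ell\to\infty$ shows that $|M(L,w)/L-\rho_w(L)|\le\varepsilon+n/L$. Since $Q$ and $L_0$ do not depend on $A$, this proves~\eqref{eq:main}. The last statement follows by applying Theorem~\ref{thm:transfer} to the lengths $L\ell$ and $L'\ell$ and letting $\ell\to\infty$.
\end{IEEEproof}

\begin{corollary}
The ratio $M(L,w)/L$ converges along every sequence of lengths $L\to\infty$ in which the exponent of each prime factor of $n$ is eventually constant or tends to infinity. In particular it converges along the primes, the powers of any integer greater than one, and the factorials.
\end{corollary}

\section{Tightness of the General Upper Bound}\label{sec:tight}

By~\eqref{eq:SWC}, $\rho_w(L)\le1/(2w-2)$. We now decide when equality holds. Let $\Qx$ denote the set of nonzero rationals. A {\em progression} in $\Z_A\times\Qx$ is a set
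\[
\{\pm g,\pm2g,\ldots,\pm(w-1)g\},\qquad g\in\Z_A\times\Qx,
\]
computed in the additive group $\Z_A\times\mathbb Q$. It has $2w-2$ elements, and is a piece of the first shape in Example~1.

\begin{lemma}\label{lem:family}
Let $A$ be the $n$-part of $L$. Suppose that a random family of disjoint progressions in $\Z_A\times\Qx$ leaves each point $(\xi,d)$ uncovered with a probability $U(\xi)$ which does not depend on $d$. If $\bar U$ is the average of $U$ over $\Z_A$, then
\[
\rho_w(L)\ge\frac{1-\bar U}{2w-2}.
\]
\end{lemma}

\begin{IEEEproof}
A progression through a point of $\Z_A\times nB_{R-2}$ is contained in $\Z_A\times B_R$. So the progressions inside this box form a box packing with at least $(1-\bar U)A|B_{R-2}|/(2w-2)$ pieces on average. The shape has rank one, so $\mu$ can be taken equal to the expected counts. Let $R\to\infty$.
\end{IEEEproof}

\begin{theorem}\label{thm:tiling}
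Let $a$ be the largest divisor of $L$ all of whose prime factors are less than $w$. Then $\rho_w(L)=1/(2w-2)$ if and only if $\Z_a\times\Qx$ can be partitioned into progressions.
\end{theorem}

\begin{IEEEproof}
Write the $n$-part of $L$ as $A=aA_1$. Each of $1,\ldots,w-1$ is invertible modulo $A_1$. A partition for $a$ therefore gives one for $A$, by allowing the generators all values of the $\Z_{A_1}$-coordinate. A partition for $A$ restricts to the points where this coordinate is zero. So we may work with $A$ in place of $a$. Sufficiency then follows from Lemma~\ref{lem:family}.

Suppose that $\rho_w(L)=1/(2w-2)$, and take optimal codes of length $A\ell$ for large primes $\ell$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:AP}, the differences of their non-degenerate equi-difference codewords cover all but $o(\ell)$ elements. Fix one generator for each such codeword. For fixed $R$ and large $\ell$, averaging gives $y\in\Z_\ell^*$ such that $\Z_A\times yB_{2R}$ is completely covered.

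Let $S\subset\Qx$ be the group generated by $-1$ and the primes dividing $n$. Let $\Gamma_R$ be the set of $(u,d)\in\Z_A\times S$ for which $(u,n^Ryd)$ is one of the fixed generators. Every point of $\Z_A\times n^{-R}B_{2R}$ then has exactly one representation as $jg$, with $0<|j|<w$ and $g\in\Gamma_R$. For each point, this condition involves finitely many candidates $g$. By compactness, some $\Gamma\subseteq\Z_A\times S$ satisfies it at every point of $\Z_A\times S$. This gives a partition of $\Z_A\times S$, which we repeat on each coset of $S$ in $\Qx$.
\end{IEEEproof}

Both alternatives occur on a positive proportion of the lengths, for every weight.

\begin{corollary}\label{cor:both}
(i) If $L=(w-1)m$ and $m$ is relatively prime to $(w-1)!$, then $\rho_w(L)=1/(2w-2)$.

(ii) If a prime $p$ has exponent $e\ge1$ in $w-1$, and $p^{e+1}\mid L$, then $\rho_w(L)<1/(2w-2)$.
\end{corollary}

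\begin{IEEEproof}
(i) An integer $j$ with $0<|j|<w$ is determined by its sign and its residue modulo $w-1$, and all combinations occur. So the generators $(1,d)$, $d>0$, partition $\Z_{w-1}\times\Qx$. This is the construction of~\cite{SW}, with the sign in place of the quadratic character.

(ii) Suppose that equality holds. As in the preceding proof, equi-difference codewords cover almost all of $\Z_{L'}$, where $L'=A\ell$. A generator not divisible by $p$ covers $(2w-2)(1-1/p)$ elements not divisible by $p$, and other generators cover none. So there are $(1-o(1))L'/(2w-2)$ generators not divisible by $p$. Put $k=(w-1)/p^e$. Each of them covers $2(k-\lfloor k/p\rfloor)>2k(1-1/p)$ elements that are divisible by $p^e$ but not by $p^{e+1}$. There are only $(1-1/p)L'/p^e$ such elements, a contradiction for large $\ell$.
\end{IEEEproof}

We turn to lengths with no prime factor less than $w$, which include all large primes.

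\begin{theorem}\label{thm:prime}
Let $L$ be relatively prime to $(w-1)!$.

(i) If $q$ is the least prime with $q\ge w$, then
\[
\frac1{2q-2}\le\rho_w(L)\le\frac1{2w-2}.
\]

(ii) We have $\rho_w(L)=1/(2w-2)$ if and only if $\Qp$ can be partitioned into dilates of $\{1,\ldots,w-1\}$. This holds if there is a logarithm of length $w-1$. When $w-1$ is prime, it holds only in that case.
\end{theorem}

\begin{IEEEproof}
(i) Define a homomorphism $\psi:\Qp\to\Z_q^*$ by sending each prime less than $w$ to its residue, and every other prime to $1$. It is injective on $\{1,\ldots,w-1\}$; this device is used in~\cite{Bosek}. Choose $b\in\Z_q^*$ uniformly, and take all generators $(u,d)$ with $u\in\Z_A$, $d>0$ and $\psi(d)=b$. Their progressions are disjoint and cover each point with probability $(w-1)/(q-1)$. Apply Lemma~\ref{lem:family}.

(ii) The criterion is the case $a=1$ of Theorem~\ref{thm:tiling}. The dilates by the kernel of a logarithm form a partition. Conversely, a partition restricts to the free abelian group generated by the primes less than $w$. If $w-1$ is prime, Theorem~\ref{thm:Sz} then gives a logarithm.
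\end{IEEEproof}

The tiling problem in (ii) is the subject of~\cite{CCP}. By the prime gap bound of~\cite{BHP}, the two sides of (i) differ by a factor $1+O(w^{-0.475})$. The facts quoted in Section~\ref{sec:known} give the following.

\begin{corollary}\label{cor:num}
If $3\le w\le195$, or if $w$ or $2w-1$ is prime, then
\[
M(L,w)=(1+o(1))\frac L{2w-2}
\]
for all lengths relatively prime to $(w-1)!$, and in particular for prime lengths. For $w=212$, the limit of $M(p,w)/p$ over the primes is strictly less than $1/(2w-2)$.
\end{corollary}

\section{Optimal CAC of Weight Four}\label{sec:four}

When~\eqref{eq:SWC} is not attained, codewords of higher rank come into play. We illustrate this with $w=4$.

\begin{theorem}\label{thm:four}
Let $L=2^\alpha3^\beta m$ with $\gcd(m,6)=1$ and $\alpha\beta=0$. Then $\rho_4(L)$ is given by Table~\ref{table:four}.
\end{theorem}

\begin{table}
\caption{Values of $\rho_4(2^\alpha3^\beta m)$}
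\label{table:four}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c||c|}\hline
\alpha&\beta&\rho_4\\ \hline\hline
\text{even}&0&1/6\\
\text{odd}&0&1/6-1/(102\cdot2^\alpha)\\
0&1&1/6\\
0&\ge2&25/162\\ \hline
\end{array}
\]
\end{table}

For the lower bounds we fill the gaps between progressions with parallelograms.

\begin{lemma}\label{lem:fill}
In Lemma~\ref{lem:family}, let $w=4$. Suppose that $\eta\ge0$ and a random pair $(x,y)\in\Z_A^2$ satisfy
\begin{equation}
\eta A\sum_f\Pr(f=\xi)\le U(\xi)\qquad\text{for all }\xi\in\Z_A, \label{eq:fill}
\end{equation}
where $f$ runs over the eight forms $\pm x$, $\pm y$, $\pm(x+y)$, $\pm(x-y)$. Then $\rho_4(L)\ge(1-\bar U)/6+\eta$.
\end{lemma}

\begin{IEEEproof}
A piece of the parallelogram shape is a pair $\{\pm g\}$. For each of its four rays $P$, put $p(P,\xi):=\eta A\Pr(\ip{\gamma_P}{(x,y)}=\xi)$. Make each uncovered pair in the box into a piece at random, so that it receives ray $P$ and root $(\xi,d)$ with probability $p(P,\xi)/U(\xi)$, for either of its two elements $(\xi,d)$. By~\eqref{eq:fill} and the symmetry $U(\xi)=U(-\xi)$, these probabilities sum to at most one. The expected counts $p(P,\xi)|B_R|$ support the weights $\eta A|B_R|\Pr((x,y)=\mathbf u)$. This adds $\eta$ to the value found in Lemma~\ref{lem:family}.
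\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:four}]
The case $\alpha=\beta=0$ follows from Theorem~\ref{thm:prime}, since $2w-1=7$ is prime. The case $\alpha=0$, $\beta=1$ is Corollary~\ref{cor:both}(i). In the upper bounds below we ignore the boundedly many degenerate codewords.

{\it Case 1: $\beta=0$ and $\alpha$ is even.}
Suppose that $4\mid A$. Negation, multiplication by $3$, and translation by $(A/2,0)$ commute, and the group that they generate acts freely on the points $(u,d)$ with $u$ odd. Fix a base point in each orbit. Let $\Gamma$ consist of the points reached from it with an even total number of multiplications by $3$ and translations.

Then $\Gamma=-\Gamma$, and $\Gamma$ and $3\Gamma$ partition the points with $u$ odd. Doubling maps $\Gamma$ bijectively onto the points with $u\equiv2\pmod4$. So the progressions generated by $\Gamma$ partition the points with $4\nmid u$. The remaining points form a copy of $\Z_{A/4}\times\Qx$, and the result follows by induction and Theorem~\ref{thm:tiling}.

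{\it Case 2: $\beta=0$ and $\alpha$ is odd.}
Write $A=2^\alpha A_1$. Repeating the construction of Case~1 leaves only a copy of $\Z_2\times\Z_{A_1}\times\Qx$. Call its points odd or even according to the first coordinate. Let $v_p(d)$ be the exponent of $p$ in $d$. We use two patterns, each with all values of the second coordinate and with $d>0$.
\begin{itemize}
\item Let $\chi(d)=3v_2(d)+v_3(d)+b\bmod5$, with $b$ uniform. Take the odd generators with $\chi\in\{0,2\}$ and the even generators with $\chi=1$. Their progressions are disjoint, and miss only the odd points with $\chi=4$.
\item Take the odd generators for which $v_3(d)$ has a given, uniformly random, parity. Their progressions cover all odd points, and each even point with probability $1/2$.
\end{itemize}
Use the first pattern with probability $15/17$ and the second otherwise. Then $U=3/17$ on odd points and $U=1/17$ on even points, so $\bar U=4/(17\cdot2^\alpha)$. Let $x$ and $y$ be independent and uniform on the odd and the even elements of $\Z_2\times\Z_{A_1}$, respectively. Condition~\eqref{eq:fill} holds with $\eta=1/(34\cdot2^\alpha)$, and Lemma~\ref{lem:fill} gives the value in the table.

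For the upper bound, define the level of $z\in\Z_L$ as the largest $i\le\alpha$ with $2^i\mid z$. Give an element of level $i<\alpha-1$ the cost $5$ if $i$ is even and $7$ if $i$ is odd. Give level $\alpha-1$ the cost $4$, and level $\alpha$ the cost $5$. The total cost of $\Z_L$ is
\[
\tfrac{17}3(1-2^{1-\alpha})L+9L/2^\alpha.
\]
The cost of a codeword is that of its set of nonzero differences. A codeword which is not equi-difference has at least eight of them, by Lemma~\ref{lem:AP}, and they cannot all have level $\alpha-1$. Its cost is therefore at least $6\cdot4+2\cdot5=34$. An equi-difference codeword costs at least $34$ if its generator has level less than $\alpha-1$. It costs $26$ if the level is $\alpha-1$, and $30$ if the level is $\alpha$. Let $a_1$ and $a_2$ be the numbers of codewords of these last two types.

The elements of level $\alpha$ form a subgroup $H$ of order $L/2^\alpha$, prime to $6$, and those of level $\alpha-1$ form the coset $L/2+H$. A codeword with generator $L/2+h$, $h\in H$, uses the four elements $L/2\pm h$, $L/2\pm3h$ of this coset, and also uses $\pm2h$. If $g\in H$ generates another codeword, then $L/2\pm3g/2$ are not among these four elements, since otherwise $2h=\pm3g$ or $2h=\pm g$. Different codewords with generators in $H$ give disjoint pairs. Hence $4a_1+2a_2\le L/2^\alpha$, and
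\begin{align*}
34M(L,4)&\le\tfrac{17}3(1-2^{1-\alpha})L+\frac{9L}{2^\alpha}+8a_1+4a_2+O(1)\\
&\le\frac{17L}3-\frac L{3\cdot2^\alpha}+O(1).
\end{align*}

{\it Case 3: $\alpha=0$ and $\beta\ge2$.}
Give $z\in\Z_L$ the cost $2$ if $3\nmid z$, the cost $3$ if $9\mid z$, and the cost $5$ otherwise. The total cost is $25L/9$. An equi-difference codeword costs $18$ or $26$. Any other codeword has at least eight differences, and two of its four elements are congruent modulo $3$. So it costs at least $6\cdot2+2\cdot3=18$. Hence $\rho_4(L)\le25/162$.

For the lower bound, split $\Z_A\times\Qx$ into $X_0$, $X_1$ and $X_2$, where $X_0$ has $3\nmid u$, $X_2$ has $9\mid u$, and $X_1$ is the rest. Let $\zeta$ multiply the first coordinate by $1+A/3$. This map has order three, and its orbits on $X_0$ are the fibers of the tripling map from $X_0$ onto $X_1$. The group generated by $-1$, $2$ and $\zeta$ acts freely on $X_0$. Fix a base point $g_0$ in each orbit, choose $b\in\Z_3$ uniformly, and take the generators $2^i\zeta^jg_0$ with $i+j\equiv b\pmod3$. Their progressions are disjoint. They cover $X_1$, and leave each point of $X_0$ uncovered with probability $1/3$.

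The set $X_2$ is a copy of $\Z_{A/9}\times\Qx$. If $\beta\le3$, it can be partitioned into progressions, by the cases already settled. If $\beta\ge4$, the construction just given covers a fraction $2/3$ of it. Use the relevant family with probability $1/3$ or $1/2$, respectively, and leave $X_2$ empty otherwise. Then $U$ has average $2/3$ on $9\Z_A$, and $\bar U=2/9+2/27=8/27$.

Let $x$ be uniform on the non-multiples of $3$. Let $y\in9\Z_A$ be independent of $x$, with distribution proportional to $U$. Then $x+y$ and $x-y$ are distributed like $x$, and~\eqref{eq:fill} holds with $\eta=1/27$. Lemma~\ref{lem:fill} gives $\rho_4(L)\ge19/162+1/27=25/162$.
\end{IEEEproof}

{\bf Remark:} In Case~3 the parallelograms are indispensable. Assign the costs $0$, $1/6$ and $1/2$ in place of $2$, $3$ and $5$. Every non-degenerate equi-difference codeword then costs at least $1$. So a code consisting of equi-difference codewords has size at most $21L/162+O(1)$.

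\section{Conclusion}

For every fixed weight, we have determined the largest size of a CAC to first order at all lengths. The leading coefficient is the limit of explicit linear programs, and it meets the general upper bound exactly when a tiling by progressions exists. We have not obtained a closed form for this coefficient in general, nor an explicit rate for the error term in~\eqref{eq:main}. The smallest case without a closed form is $w=4$ with $6\mid L$. We also do not know whether the upper bound is missed at prime lengths for infinitely many weights.

\end{document}
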